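\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand\cO{\mathcal O}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cU{\mathcal U}
\newcommand\cQ{\mathcal Q}
\newcommand\cS{\mathcal S}
\newcommand\cZ{\mathcal Z}
\newcommand\cH{\mathcal H}
\newcommand\CC{\mathbb C}
\newcommand\QQ{\mathbb Q}
\newcommand\Gm{\mathbb G_m}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Isom{Isom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\id{id}

\begin{document}

\title[Isomorphisms of moduli spaces of bundles]
{Isomorphisms and deformations of moduli spaces\\ of vector bundles over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

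\keywords{Stable bundles, automorphism group schemes, Torelli theorem,
deformations, positive characteristic, Hecke correspondence}

\begin{abstract}
Let $M$ be the moduli space of stable bundles of rank $r\ge2$, with fixed
determinant of degree prime to $r$, on a curve $C$ of genus $g\ge2$.
We determine the scheme of isomorphisms between two such spaces over an
arbitrary base. In particular, $\Aut(M)$ is an extension of $\Aut(C)$ by the
$r$-torsion group scheme of the Jacobian. We also compute the cohomology of the
tangent bundle of $M$ in every characteristic $p$. The theorem of Narasimhan and
Ramanan remains true if $p\nmid r$. If $p\mid r$, then $M$ has $g$ independent vector
fields and $4g-3$ independent first order deformations. In both cases every
infinitesimal deformation of $M$ comes from the curve and the determinant, and
the derived category of $C$ embeds into that of $M$.
\end{abstract}

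\maketitle

Over the complex numbers, the moduli space of stable bundles on a curve has the
same deformations as the curve, and for $g\ge3$ it is known to have only the
obvious automorphisms. Here we find the form that these two statements take over
$\mathbb Z$, and prove them for coprime rank and degree with no restriction on the
genus $g\ge2$, the rank or the characteristic.

\section{Introduction}

Fix integers $g\ge2$ and $r\ge2$. A \emph{curve} over a scheme $S$ is a smooth
projective morphism $C\to S$ with geometrically connected fibres of dimension one
and genus $g$. For $d$ prime to $r$ and $L\in\Pic^d_{C/S}(S)$, let $M=M(C,L)$ be
the moduli scheme of stable bundles of rank $r$ with determinant $L$.

For $S=\operatorname{Spec}\CC$, Narasimhan and Ramanan \cite{NR75} proved that
\[
H^1(M,T_M)\cong H^1(C,T_C),\qquad H^i(M,T_M)=0\quad(i\ne1).
\]
The variety $M$ determines $C$ \cite{MN,NR75}, and for $g\ge3$ Kouvidakis and
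Pantev \cite{KP} determined its automorphisms. Other proofs for $g\ge4$ are given
in \cite{HR,BGM}. For an extension of the deformation theorem to principal bundles
see \cite{BP}.

The proof in \cite{NR75} uses vanishing theorems of characteristic zero, and less
has been known in characteristic $p$. Baier, Bolognesi, Martens and Pauly
\cite{BBMP} construct the Hitchin connection under hypotheses that include
$p\nmid 2r$. Zhang \cite{Zh} computes the automorphism group scheme of a generic
odd-dimensional intersection of two quadrics in characteristic $2$, and finds it
non-reduced. In dimension three this is the counterpart of our case $g=r=p=2$.
Torelli theorems for moduli of twisted bundles are the subject of recent work of
Ghosh, Gong and Lieblich \cite{GGL}.

Let $(C',L')$ be a second pair over $S$, with $d'=\deg L'$ prime to $r$, and put
$M'=M(C',L')$. Let $I$ be the $S$-scheme of pairs $(\tau,N)$, where
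$\tau\colon C'\to C$ is an isomorphism, $N$ is a point of $\Pic_{C'/S}$, and
$\tau^*L\otimes N^r=L'$. The formula $E\mapsto\tau^*E\otimes N$ defines a morphism
\[
\Psi\colon I\longrightarrow\Isom_S(M,M').
\]
We call the isomorphisms $\Psi(\tau,N)$ \emph{standard}.

\begin{theorem}\label{thm:isom}
Let $S$ be any scheme. If $d'\equiv d\pmod r$, then $\Psi$ is an isomorphism of
$S$-schemes. If $d'\not\equiv\pm d\pmod r$, then $\Isom_S(M,M')$ is empty.
\end{theorem}

The remaining case $d'\equiv-d$ reduces to the first one by the \emph{duality}
$M(C,L)\cong M(C,L^{-1})$, $E\mapsto E^*$. Taking $M'=M$ we obtain an exact
sequence of group schemes
\[
1\longrightarrow J[r]\longrightarrow\Aut_S(M)\longrightarrow\Aut_S(C)
\longrightarrow1,\qquad J=\Pic^0_{C/S}.
\]
So $\Aut(M)$ is non-reduced over every field whose characteristic divides $r$.

Now let $S=\operatorname{Spec}k$, with $k$ algebraically closed of characteristic
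$p\ge0$. The space $D$ of first order deformations of the pair $(C,L)$ is an
extension of $H^1(C,T_C)$ by $H^1(C,\cO_C)$. It has dimension $4g-3$.

\begin{theorem}\label{thm:def}
One has $H^i(M,T_M)=0$ for $i\ge2$, and there is an exact sequence
\[
0\to H^0(M,T_M)\to H^1(C,\cO_C)\xrightarrow{\ r\ }D
\xrightarrow{\ \kappa\ }H^1(M,T_M)\to0,
\]
where $\kappa$ is the Kodaira--Spencer map. Thus
\[
\bigl(h^0(T_M),h^1(T_M)\bigr)=
\begin{cases}(0,\ 3g-3),&p\nmid r,\\ (g,\ 4g-3),&p\mid r.\end{cases}
\]
Every deformation of $M$ over an Artinian local ring $A$ with residue field $k$
is isomorphic to $M(C_A,L_A)$ for some deformation $(C_A,L_A)$ of $(C,L)$.
\end{theorem}

Both theorems rest on a computation with a Poincar\'e bundle $\cE$ on
$M\times C$, which also gives the following.

\begin{theorem}\label{thm:FM}
In every characteristic, the Fourier--Mukai functor $D^b(C)\to D^b(M)$ with kernel
$\cE$ is fully faithful.
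\end{theorem}

Over $\CC$, Theorem~\ref{thm:FM} is due to Narasimhan \cite{Na}, Fonarev and
Kuznetsov \cite{FK}, Belmans and Mukhopadhyay \cite{BM}, and Lee and Moon
\cite{LM}, in varying generality. To our knowledge, Theorems~\ref{thm:def}
and~\ref{thm:FM} are new in positive characteristic, and Theorem~\ref{thm:isom}
is new over a general base. For $g=2$, $r\ge3$ the latter seems to be new even over
$\CC$. We claim no priority for the bare reconstruction of $C$ from $M$ over a
field, nor for the absence of vector fields when $p\nmid2r$. We do not treat the
non-coprime case.

The plan of the proof of Theorem~\ref{thm:isom} is that of Waterhouse \cite{Wa}:
compare two schemes over $\mathbb Z$ on geometric points and on tangent spaces.
Since our schemes are not smooth, all Artinian points have to be considered. To
reach the geometric points of characteristic $p$ we lift isomorphisms to
characteristic zero, as Fantechi and Massarenti \cite{FM} did for moduli of curves.
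The Hecke correspondence comes from \cite{NR75}. The weight argument of
\S\ref{sec:unstable} is that of Teleman \cite{Te} and Halpern-Leistner \cite{HL},
which was applied to the embedding problem in \cite{LM}. We arrange it so that
only the linear reductivity of $\Gm$ is used.

In \S\ref{sec:notation} we fix notation. In \S\S\ref{sec:unstable}--\ref{sec:FM} we
compute the cohomology of the Poincar\'e bundle and prove Theorem~\ref{thm:FM}.
The proof of Theorem~\ref{thm:isom} is outlined in \S\ref{sec:outline}. Its
infinitesimal part, together with Theorem~\ref{thm:def}, occupies \S\ref{sec:lie}.
Geometric points are treated in \S\S\ref{sec:complex}--\ref{sec:field}, and
\S\ref{sec:end} concludes the proof.

\section{The moduli scheme}\label{sec:notation}

We recall some standard facts; see \cite{La} for the construction over a base.
The scheme $M(C,L)$ is the fibre over $L$ of the determinant morphism from the
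moduli scheme of stable bundles to $\Pic^d_{C/S}$. This morphism is smooth in all
characteristics, because the trace $\End E\to\cO_C$ is a surjection of sheaves.
Here and below $\End E$ denotes the sheaf of endomorphisms. The scheme $M(C,L)$ is
smooth and, locally on $S$, projective. Its geometric fibres are irreducible, and
it commutes with base change.

If $C$ has a section, then $M\times_SC$ carries a Poincar\'e bundle $\cE$. Two
families of stable bundles then define the same morphism to $M$ exactly when they
differ by a line bundle on the parameter scheme.

The scheme $\Isom_S(M,M')$ is separated and locally of finite type over $S$. The
scheme $I$ is finite over $S$. Indeed, $\Isom_S(C',C)$ is finite
\cite[Theorem~1.11]{DM}, and so is multiplication by $r$ on the Picard scheme.

Unless stated otherwise, we work over an algebraically closed field $k$. We write
$\pi\colon M\times C\to M$ and $q\colon M\times C\to C$ for the projections, and
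$\cE_x$ for the restriction of $\cE$ to $M\times\{x\}$. Evident pull-backs are
omitted from the notation.

\begin{lemma}\label{lem:O}
One has $H^i(M,\cO_M)=0$ for $i>0$, and $\Pic(M)$ is torsion free.
\end{lemma}

\begin{proof}
The variety $M$ is rational in every characteristic \cite{KS,Ho}. The groups
$H^i(\cO)$ are birational invariants of smooth projective varieties over $k$
\cite{CR}. This gives the first claim.

Suppose that $mZ=\operatorname{div}f$ on $M$. Since $Z$ is Cartier and $M$ is proper,
$m$ divides the order of $f$ along every prime divisor of a projective space
birational to $M$. So $f$ is an $m$-th power, and $Z$ is principal.
\end{proof}

Let $\cM$ be the stack of all rank $r$ bundles on $C$ whose determinant is $L$ as
a point of the Picard scheme. No isomorphism of the determinant with $L$ is
chosen. This is a smooth stack, and its stable locus is $M\times B\Gm$. Let $\cU$
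be the universal bundle on $\cM\times C$. On the stable locus,
$\cU^*\otimes\cU_x$ is the pull-back of $\cE^*\otimes\cE_x$.

\section{Removing the unstable bundles}\label{sec:unstable}

\begin{lemma}\label{lem:window}
For a point $x\in C$ and an affine open subset $U\subset C$, restriction to the
stable locus induces isomorphisms
\[
H^i(\cM,\cO)\cong H^i(M,\cO),\qquad
H^i(\cM\times U,\cU^*\otimes\cU_x)\cong H^i(M\times U,\cE^*\otimes\cE_x)
\]
for all $i$.
\end{lemma}

\begin{proof}
We treat $F=\cU^*\otimes\cU_x$. The proof for $F=\cO$ is the same, without the
factor $U$.

Exhaust $\cM$ by quasi-compact open substacks
$\cM_0\subset\cM_1\subset\cdots$, where $\cM_0$ is the stable locus and each
$\cM_j\setminus\cM_{j-1}$ is one Harder--Narasimhan stratum. It suffices to show
that the cohomology of $F$ on $\cM_j\times U$ with supports in $\cS\times U$
vanishes, where $\cS=\cM_j\setminus\cM_{j-1}$.

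The stack $\cS$ of bundles with a Harder--Narasimhan filtration of the given type
is a closed substack of $\cM_j$ \cite{Ni}. Let $\End^+E$ be the sheaf of
endomorphisms preserving the filtration. It governs the deformations of the
filtered bundle, and the trace is surjective on it. So $\cS$ is smooth. There are
no non-zero maps from a semistable bundle to one of smaller slope, so
$H^0(\End E/\End^+E)=0$. The normal bundle $\cN$ of $\cS$ therefore has fibre
$H^1(\End E/\End^+E)$.

The local cohomology sheaves of $F$ vanish except in degree
$\operatorname{rk}\cN$. In that degree there is an exhaustive increasing
filtration with quotients
\begin{equation}\label{eq:pieces}
F|_{\cS\times U}\otimes\det\cN\otimes(\Sym^m\cN^*)^*,\qquad m\ge0.
\end{equation}
Cohomology on the quasi-compact stack $\cM_j\times U$ commutes with this filtered
union. So it is enough to prove that the sheaves \eqref{eq:pieces} have no
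cohomology.

Let $E_1\subset E$ be the maximal destabilizing subbundle and $E_2=E/E_1$. Denote
their ranks and degrees by $r_i,d_i$. Let $\rho\colon\cS\to\cZ$ be the morphism
$E\mapsto(E_1,E_2)$ to the stack of such pairs. The group $\Gm$ acts on each pair,
trivially on $E_1$ and by scalars on $E_2$. These automorphisms are central, so
every quasi-coherent sheaf on $\cZ\times U$ splits according to weights. A sheaf of
non-zero weight has no cohomology, since its derived direct image under
rigidification by $\Gm$ is zero.

Put $G=E_2^*\otimes E_1$, and fix an effective divisor $Z$ on $C$ such that
$H^1(G(Z))=0$ everywhere on $\cZ$. Then $W_0=H^0(G(Z))$ and $W_1=H^0(G(Z)|_Z)$ are
vector bundles of weight $-1$ on $\cZ$, and $\cS$ is the stack of extensions
$[W_1/W_0]$. The complex $R\rho_*\cO$ is computed from the covering $W_1\to\cS$ by
a complex with terms
\[
\Sym W_1^*\otimes(\Sym W_0^*)^{\otimes i}.
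\]
Hence all weights of all $R^i\rho_*\cO$ are non-negative.

The bundle $F$ is filtered by pull-backs of bundles on $\cZ\times U$ with weights
in $\{-1,0,1\}$. The bundle $\cN$ is an extension of the pull-back of
$H^1(E_1^*\otimes E_2)$, which has weight $1$, by the pull-back of
$H^1(\End E_2/\End^+E_2)$, which has weight $0$. By Riemann--Roch, the first of these
has rank
\[
r_1r_2(g-1)+(d_1r_2-d_2r_1)\ge2.
\]
So $\det\cN$ has weight at least $2$, and each sheaf \eqref{eq:pieces} has a finite
filtration by pull-backs of bundles of weight at least $1$. By the projection
formula, all their higher direct images under $\rho$ have positive weights. Thus
they have no cohomology.
\end{proof}

\section{Proof of Theorem~\ref{thm:FM}}\label{sec:FM}

\begin{lemma}\label{lem:hecke}
For every $x\in C$ one has $Rq_*(\cE^*\otimes\cE_x)\cong k(x)[-1]$.
\end{lemma}

\begin{proof}
Let $\cH$ be the stack of inclusions $E'\subset E$, where $E\in\cM$ and $E/E'$ has
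length one and is supported at $x$. On $\cH\times C$ we have
\[
0\to\cU'\to\cU\to i_*\cQ\to0,
\]
where $i$ is the inclusion of $\cH\times\{x\}$ and $\cQ$ is a line bundle on $\cH$.

The morphism $a\colon(E'\subset E)\mapsto E$ is the projective bundle of rank one
quotients of $\cU_x$. So $Ra_*\cO=\cO$ and $Ra_*\cQ=\cU_x$. The morphism
$b\colon(E'\subset E)\mapsto E'$, to the stack of bundles with determinant $L(-x)$,
is the projective bundle of lines in $\cU'(x)_x$. Here $\cQ$ is the tautological
subbundle, so $Rb_*\cQ=0$ because $r\ge2$.

Dualize the sequence, tensor it with $\cQ$, and trivialize the tangent line at $x$.
This gives
\[
0\to\cU^*\otimes\cQ\to\cU'^*\otimes\cQ\to i_*\cO_{\cH}\to0.
\]
Take cohomology on $\cH\times U$, for $U\subset C$ affine open. Pushing forward by
$b$ shows that the middle term has no cohomology. Pushing forward by $a$ and using
Lemma~\ref{lem:window}, we see that the left term gives
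$H^*(M\times U,\cE^*\otimes\cE_x)$. By Lemmas~\ref{lem:O} and~\ref{lem:window}, the
right term gives $\Gamma(U,k(x))$ in degree zero and nothing else. All these
identifications are $\cO(U)$-linear, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:ext}
For $x\ne y$ all groups $\Ext^i(\cE_y,\cE_x)$ vanish. The space
$\Ext^i(\cE_x,\cE_x)$ is one-dimensional for $i=0,1$ and zero otherwise. Moreover,
$q_*\End\cE=\cO_C$, $R^iq_*\End\cE=0$ for $i\ge2$, and the Kodaira--Spencer map
\[
T_C\longrightarrow R^1q_*\End\cE
\]
is an isomorphism.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hecke} and base change, for every effective divisor $Z\subset C$,
\[
R\Gamma(M\times Z,\cE^*\otimes\cE_x)\cong k(x)\otimes^{\mathbf L}_{\cO_C}\cO_Z[-1].
\]
Taking $Z=y$ gives the $\Ext$ groups. By Grauert's theorem, $q_*\End\cE$ and
$R^1q_*\End\cE$ are line bundles that commute with base change, and the other direct
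images vanish. The first line bundle is generated by the identity.

For $Z=2x$, the formula shows that $H^1(M\times Z,\cE^*\otimes\cE_x)$ has dimension
one. If the Kodaira--Spencer map vanished at $x$, then $\cE|_{M\times Z}$ would be
the trivial deformation of $\cE_x$, and this dimension would be two. So the map
vanishes nowhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FM}]
The functor takes $k(x)$ to $\cE_x$, and on $\Ext^1(k(x),k(x))$ it is the
Kodaira--Spencer map. By Lemma~\ref{lem:ext} it is bijective on all groups
$\Ext^i(k(x),k(y))$. The sheaves $k(x)$ form a spanning class. An exact functor with
both adjoints that is bijective on all $\Ext$ groups within a spanning class is
fully faithful \cite[Proposition~1.49]{Hu}.
\end{proof}

\section{Proof of Theorem~\ref{thm:isom}: An outline}\label{sec:outline}

We shall apply the following criterion.

\begin{lemma}\label{lem:criterion}
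Let $S$ be Noetherian and let $\Psi\colon Y\to Z$ be an $S$-morphism, with $Y$ finite
and $Z$ separated and locally of finite type over $S$. Suppose that
$Y(A)\to Z(A)$ is bijective for every Artinian local ring $A$ over $S$ with
algebraically closed residue field. Then $\Psi$ is an isomorphism.
\end{lemma}

\begin{proof}
Injectivity on geometric points and on dual numbers shows that $\Psi$ is radicial
and unramified. It is also finite, so it is a closed immersion. Each ring
$\cO_{Z,z}/\mathfrak m_z^n$ has a faithfully flat extension $A$ of the indicated
kind \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}. By surjectivity, the ideal of $Y$ vanishes
in $A$, hence in $\cO_{Z,z}/\mathfrak m_z^n$. By Krull's theorem it is zero.
\end{proof}

Thus we need bijectivity on geometric points, and bijectivity on the infinitesimal
neighbourhoods of these points. One half of the first statement is immediate.

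\begin{lemma}\label{lem:inj}
The map $\Psi$ is injective on $k$-points.
\end{lemma}

\begin{proof}
Standard isomorphisms are closed under composition and inversion. So we may assume
that $(C',L')=(C,L)$ and $\Psi(\tau,N)=\id$. Then
$\tau^*\cE\otimes N\cong\cE\otimes\Lambda$ for some $\Lambda\in\Pic(M)$, and
$\cE_{\tau(x)}\cong\cE_x\otimes\Lambda$.

Since $H^1(M,\cO)=0$, the line bundle $\det\cE_x$ does not depend on $x$. Hence
$\Lambda^r$ is trivial, and so is $\Lambda$ by Lemma~\ref{lem:O}. Now
Lemma~\ref{lem:ext} gives $\tau(x)=x$ for all $x$. Finally,
$N\cong q_*(\cE^*\otimes\cE\otimes N)\cong q_*\End\cE=\cO_C$.
\end{proof}

\section{The Lie algebra and the deformations}\label{sec:lie}

In this section $A$ is an Artinian local ring with residue field $k$. It need not
contain a field. A \emph{small extension} $A\to A_0$ is a surjection with kernel
isomorphic to $k$.

\begin{lemma}\label{lem:inf}
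Let $(C_1,L_1)$ and $(C_2,L_2)$ be deformations of $(C,L)$ over $A$, and put
$M_i=M(C_i,L_i)$. Every isomorphism $\sigma\colon M_1\to M_2$ that reduces to the
identity equals $\Psi(\tau,N)$ for a unique pair $(\tau,N)$ that reduces to
$(\id,\cO_C)$.
\end{lemma}

\begin{proof}
Choose Poincar\'e bundles $\cE_i$ on $M_i\times C_i$. By Lemma~\ref{lem:O}, every
line bundle on $M$ lifts uniquely to $M_i$. So we may assume that both $\cE_i$
reduce to $\cE$. Put $\cF=(\sigma\times1)^*\cE_2$, a bundle on $M_1\times C_2$.

Let $(\tau,N)$ reduce to $(\id,\cO_C)$. The equality $\sigma=\Psi(\tau,N)$ means that
$\cF\cong\tau^*\cE_1\otimes N\otimes\Lambda$ for some $\Lambda\in\Pic(M_1)$. The
reduction of $\Lambda$ is trivial because $\pi_*\End\cE=\cO_M$, so $\Lambda$ is
trivial. We must therefore solve
\begin{equation}\label{eq:solve}
\cF\cong\tau^*\cE_1\otimes N.
\end{equation}
The condition $\tau^*L_1\otimes N^r=L_2$ follows from \eqref{eq:solve} by taking
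determinants. Any lift $\tau\colon C_2\to C_1$ of the identity is an isomorphism.

We use induction on the length of $A$. Let $A\to A_0$ be a small extension and let
$(\tau_0,N_0)$ be the unique solution over $A_0$. Let $U\subset C_2$ be an affine open
subset on whose reduction over $A_0$ the bundle $N_0$ is trivial, and let $U_k$ be its
closed fibre.

By Lemma~\ref{lem:ext}, flatness and induction on length, the endomorphisms of any
deformation of $\cE|_{M\times U_k}$ over $M_1\times U$ are the functions on $U$. The
same holds over $A_0$. In particular, automorphisms lift from $A_0$ to $A$. The
isomorphism classes of lifts to $A$ of the reduction of $\cF|_{M_1\times U}$
therefore form a torsor under
\[
H^1(M\times U_k,\End\cE)=\Gamma(U_k,R^1q_*\End\cE).
\]
The lifts $\tau_U\colon U\to C_1$ of $\tau_0$ form a torsor under $\Gamma(U_k,T_C)$.
The map $\tau_U\mapsto\tau_U^*\cE_1$ between these torsors is equivariant for the
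Kodaira--Spencer map, which is bijective by Lemma~\ref{lem:ext}. So there is exactly
one $\tau_U$ with $\tau_U^*\cE_1\cong\cF|_{M_1\times U}$.

By uniqueness the $\tau_U$ glue to a morphism $\tau$, and no other lift can satisfy
\eqref{eq:solve}. The direct image $N$ of $\tau^*\cE_1^*\otimes\cF$ on $C_2$ is a line
bundle with trivial reduction. It satisfies \eqref{eq:solve}, and is the only line
bundle that does.
\end{proof}

\begin{lemma}\label{lem:chi}
One has $H^i(M,T_M)=0$ for $i\ge2$, and $h^1(T_M)-h^0(T_M)=3g-3$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ext} and the Leray spectral sequence for $q$, the spaces
$H^i(M\times C,\End\cE)$ have dimensions $1$, $g$, $3g-3$ for $i=0,1,2$, and vanish for
$i\ge3$. Next, $\pi_*\End\cE=\cO_M$ has no higher cohomology. Hence
\[
H^i(M,R^1\pi_*\End\cE)=H^{i+1}(M\times C,\End\cE),\qquad i\ge0.
\]
The differential of the determinant morphism gives an exact sequence
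\[
0\to T_M\to R^1\pi_*\End\cE\xrightarrow{\ \tr\ }H^1(C,\cO_C)\otimes\cO_M\to0.
\]
With Lemma~\ref{lem:O} this yields the vanishing, and
$\chi(T_M)=g-(3g-3)-g=3-3g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:def}, except for its last assertion]
Apply Lemma~\ref{lem:inf} over the dual numbers. For two trivial deformations it
describes the Lie algebra $H^0(M,T_M)$ of $\Aut(M)$. Since $H^0(C,T_C)=0$, this is
the kernel of multiplication by $r$ on $H^1(C,\cO_C)$.

Now let only $(C_1,L_1)$ be trivial. The lemma shows that $M(C_2,L_2)$ is a trivial
deformation exactly when $C_2$ is trivial and $L_2=L\otimes N^r$ for some
$N\in H^1(C,\cO_C)$. So $\ker\kappa=rH^1(C,\cO_C)$, which has dimension
$g-h^0(T_M)$. By Lemma~\ref{lem:chi},
\[
\operatorname{rk}\kappa=4g-3-\bigl(g-h^0(T_M)\bigr)=h^1(T_M).
\]
Thus $\kappa$ is surjective.
\end{proof}

The last assertion of Theorem~\ref{thm:def} follows by induction on length from the
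next lemma.

\begin{lemma}\label{lem:lift}
Let $A\to A_0$ be a small extension, $(C_0,L_0)$ a deformation of $(C,L)$ over $A_0$,
and $X$ a flat $A$-scheme. For every isomorphism
$\sigma_0\colon X\otimes A_0\to M(C_0,L_0)$ there is a lift $(C_A,L_A)$ of $(C_0,L_0)$
such that $\sigma_0$ lifts to an isomorphism $X\to M(C_A,L_A)$.
\end{lemma}

\begin{proof}
Curves, and line bundles on curves, are unobstructed. So lifts of $(C_0,L_0)$ exist,
and they form a torsor under $D$. The lifts of $M(C_0,L_0)$, taken together with their
identifications over $A_0$, form a torsor under $H^1(M,T_M)$. The pair $(X,\sigma_0)$
is one of them. The map from the first torsor to the second is equivariant for the
surjection $\kappa$, so it is surjective.
\end{proof}

\section{The case of the complex field}\label{sec:complex}

\begin{theorem}\label{thm:complex}
Let $k=\CC$. Every isomorphism $\sigma\colon M\to M'$ is standard, or is the
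composite of the duality with a standard isomorphism.
\end{theorem}

For $r=2$ we rely on the literature. By \cite{MN}, $C\cong C'$. Composing with a
standard isomorphism, we may assume $(C',L')=(C,L)$. For $g\ge3$ the theorem is then
that of \cite{KP}.

For $g=2$, the variety $M$ is the base locus of a pencil of quadrics in
$\mathbb P^5$, whose six singular members correspond to the branch points of $C$
\cite{Ne,NR69}. Its automorphisms are linear. They act on the pencil through a
subgroup of the quotient of $\Aut(C)$ by the hyperelliptic involution, and the kernel
of this action is $\{\pm1\}^6/\{\pm1\}$. Thus
$|\Aut(M)|\le16\,|\Aut(C)|=|I(\CC)|$, and Lemma~\ref{lem:inj} finishes the proof.

In the rest of this section $r\ge3$. As in \cite{KP,BGM}, we use the Hitchin map and
its discriminant, and we recover the curve in the same way. The later steps are
arranged to work in every genus.

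Let $K$ be the canonical bundle of $C$. Put $B_i=H^0(C,K^i)$ and
$B=\bigoplus_{i=2}^rB_i$, with $\Gm$ acting on $B_i$ with weight $i$. The cotangent
space of $M$ at $E$ is
\[
V_E=H^0(C,\End_0E\otimes K),
\]
where $\End_0$ denotes the trace-free part. The characteristic polynomial defines the
Hitchin map $h\colon T^*M\to B$. A point $b=(a_i)\in B$ defines the spectral curve
\[
X_b\colon\quad\lambda^r+a_2\lambda^{r-2}+\dots+a_r=0
\]
in the total space of $K$. Let $\Delta\subset B$ be the reduced locus of singular
spectral curves. The corresponding objects for $C'$ carry primes.

We use two known facts. First, $h$ is surjective; indeed it is finite and surjective
on $V_E$ for a very stable $E$, and such bundles exist \cite{Lau}. Second, for general
$b$ the fibre $h^{-1}(b)$ is the complement of a closed subset of codimension at least
two in a translate of the Prym variety $P_b$ of $X_b\to C$. For $r\ge3$ this holds in
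every genus $g\ge2$; see \cite[\S5]{BNR} and \cite[Theorem~II.6]{Fa}.

By the second fact, a regular function on $T^*M$ comes from a rational function on
$B$. By the first, this function has no poles. So $B=\operatorname{Spec}\cO(T^*M)$.
The isomorphism $T^*M\to T^*M'$ induced by $\sigma$ therefore covers a
$\Gm$-equivariant isomorphism $f\colon B\to B'$.

\begin{lemma}\label{lem:disc}
\textup{(a)} For every $x\in C$ there is $b\in B_r$ with a double zero at $x$ and all
other zeros simple. Near any such $b$, the locus of points of multiplicity $r-1$ on
$\Delta$ is smooth, and its tangent space at $b$ is $\bigoplus_iH^0(K^i(-x))$.

\textup{(b)} One has $f(\Delta)=\Delta'$.
\end{lemma}

\begin{proof}
(a) The bundle $K^r(-2x)$ has degree at least $2g$, so it has no base points, and $b$
exists by Bertini's theorem. The curve $X_b$ is integral by Eisenstein's criterion at a
simple zero. It has one singular point, with local equation $\lambda^r+t^2=0$. A
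miniversal deformation of this singularity is
\[
\lambda^r+t^2+u_2\lambda^{r-2}+\dots+u_r=0.
\]
The family of spectral curves induces a map from an analytic neighbourhood of $b$ to
the $u$-space. Its differential at $b$ is $(a_i)\mapsto(a_i(x))$, which is surjective
because the $K^i$ have no base points. So near $b$ the locus $\Delta$ is the inverse
image, under a submersion, of the discriminant of
$\lambda^r+\sum u_i\lambda^{r-i}$. At a polynomial with $s$ distinct roots the
discriminant has multiplicity $r-s$. This equals $r-1$ only at $u=0$, and (a) follows.

(b) Singularity of $X_b$ at a given point above $x$ imposes three affine linear
conditions on $b$. They are independent, since we can prescribe $a_{r-1}(x)$ and the
$1$-jet of $a_r$ at $x$. So $\Delta$ is irreducible. By the local description in (a), it
is a hypersurface whose general point corresponds to an integral curve with one node.

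The vanishing cycle of this node is non-separating. By the Picard--Lefschetz formula,
the local monodromy around $\Delta$ is non-trivial on
$H^1(X_b,\QQ)=H^1(C,\QQ)\oplus H^1(P_b,\QQ)$, and hence on $H^1(P_b,\QQ)$. The spaces
$H^1(P_b,\QQ)$ form a local system on $B\setminus\Delta$. On a dense open set it equals
$R^1h_*\QQ$, because removing a subset of codimension two does not change $H^1$. So
$\Delta$ is the only prime divisor around which the generic local system $R^1h_*\QQ$ has
non-trivial monodromy. The same is true of $\Delta'$, and (b) follows.
\end{proof}

\begin{lemma}\label{lem:scalar}
After composing $\sigma$ with a standard isomorphism, we may assume that $C'=C$ and
that the components of $f$ in $B_2$ and $B_3$ are $c_2a_2$ and $c_3a_3$, for some
$c_2,c_3\in\CC^*$.
\end{lemma}

\begin{proof}
The subspace $B_r$ is the fixed locus of $\mu_r\subset\Gm$. So $f$ restricts to an
isomorphism $B_r\to B'_r$, which is linear by equivariance. The intersection
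$\Delta\cap B_r$ is the cone over the dual variety of the $r$-canonically embedded
curve $C$. By Lemma~\ref{lem:disc}(b) and biduality, $f|_{B_r}$ is a scalar multiple of
the map induced by an isomorphism of curves. Use this isomorphism to identify $C'$
with $C$. Then $f|_{B_r}$ is a scalar.

Take $x$ and $b$ as in Lemma~\ref{lem:disc}(a). The point $f(b)$ is a multiple of $b$,
so $df_b$ preserves $\bigoplus_iH^0(K^i(-x))$. It also commutes with $\mu_r$, so it
preserves each $B_i$.

For $i=2,3$, the $B_i$-component of $f$ has weight $i$. It is therefore a linear function
$f_i(a_i)$ of $a_i$ alone, and $f_i=df_b|_{B_i}$. So $f_i$ is invertible and preserves
$H^0(K^i(-x))$ for every $x$. Its transpose fixes every point of the image of $C$ in
$\mathbb P(B_i^*)$. This image is irreducible and spans the space, so $f_i$ is a scalar.
\end{proof}

Call $E\in M$ \emph{good} if
\begin{enumerate}
\item the evaluation $V_E\otimes\cO_C\to\End_0E\otimes K$ is generically surjective;
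\item for every $x\in C$, the values $\varphi(x)$, $\varphi\in V_E$, generate the algebra
$\End E_x$, after a trivialization of $K$ at $x$.
\end{enumerate}

\begin{lemma}\label{lem:good}
The good bundles form a dense open subset of $M$.
\end{lemma}

\begin{proof}
Both conditions are open; for the second we use that $C$ is proper. So one example
suffices. Take unitary clock and shift matrices of size $r$ with commutator
$e^{2\pi id/r}$. Assign them to one standard pair of generators of $\pi_1(C)$, and assign
the identity to the other generators. This projective representation is irreducible
because $(r,d)=1$. By the theorem of Narasimhan and Seshadri \cite{NS}, after possibly
interchanging the two matrices and twisting by a line bundle, it gives a bundle $E\in M$.

We have $\End E=\bigoplus_{\eta\in\Gamma}\eta$, where $\Gamma\cong(\mathbb Z/r)^2$ is a
subgroup of $J[r]$, and multiplication maps $\eta\otimes\eta'$ isomorphically onto
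$\eta\eta'$. For non-trivial $\eta$ one has $h^0(\eta\otimes K)=g-1>0$. This proves (1).

By Riemann--Roch, $x$ is a base point of $\eta\otimes K$ only if $\eta\cong\cO(x-y)$ for
some $y$. Suppose that (2) fails at $x$. Then the elements of $\Gamma$ not of this form
lie in a maximal proper subgroup $\Gamma_0$. Choose a non-trivial $\alpha\in\Gamma_0$. For
each $\eta\notin\Gamma_0$ we can write $\eta=\cO(x-y)$ and $\eta\alpha=\cO(x-y')$. So the
equation $\cO(y-y')\cong\alpha$ has at least $r^2/2>2$ solutions $(y,y')$.

But if $(y_1,y_1')$ and $(y_2,y_2')$ are different solutions, then $y_1+y_2'$ and
$y_2+y_1'$ are different, linearly equivalent divisors. So $C$ is hyperelliptic and $y_2$
is conjugate to $y_1'$. Thus there are at most two solutions, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex} for $r\ge3$]
Normalize $\sigma$ as in Lemma~\ref{lem:scalar}. For general $E$, both $E$ and
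$E'=\sigma(E)$ are good. The induced linear isomorphism $u\colon V_E\to V_{E'}$ satisfies
\[
\tr\bigl((u\varphi)^2\bigr)=c_2\tr(\varphi^2),\qquad
\tr\bigl((u\varphi)^3\bigr)=c_3\tr(\varphi^3).
\]
Let $F=\CC(C)$, and trivialize $K$ at the generic point. By (1), the map
$V_E\otimes F\to\End_0E_F$ is onto. Its kernel is the radical of the form
$\tr(\varphi\psi)$. So $u$ induces an $F$-linear isomorphism
$w\colon\End_0E_F\to\End_0E'_F$ that multiplies the quadratic and cubic trace forms by
$c_2$ and $c_3$.

Rescale $u$ so that $c_2=1$. Contract the cubic trace form with itself by means of the
quadratic one. The result is a number depending only on $r$. It is non-zero, since on
trace-free Hermitian matrices the quadratic form is positive definite and the cubic form
is real and non-zero. Hence $c_3^2=1$. Replacing $u$ by $\pm u$, we get $c_3=1$.

Extend $w$ by $w(1)=1$. It now preserves $\tr(\varphi\psi)$ and
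$\tr((\varphi\psi+\psi\varphi)\chi)$ on the full matrix algebra, so it preserves the
Jordan product. A Jordan isomorphism of matrix algebras in characteristic zero is an
isomorphism or an anti-isomorphism \cite{He}.

By (2) and Nakayama's lemma, the sheaf $\End E$ is the $\cO_C$-subalgebra of $\End E_F$
generated by the image of $V_E\otimes T_C$. The same holds for $E'$. So $w$ identifies the
sheaf of algebras $\End E$ with $\End E'$ or with its opposite. Therefore
$E'\cong E\otimes N$ or $E'\cong E^*\otimes N$ for a line bundle $N$.

Comparing determinants leaves finitely many possibilities for $N$. Since $M$ is
irreducible, one of these formulas holds on a dense subset, and then everywhere.
\end{proof}

\section{The case of an algebraically closed field}\label{sec:field}

\begin{lemma}\label{lem:field}
Theorem~\ref{thm:complex} holds over every algebraically closed field $k$.
\end{lemma}

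\begin{proof}
In characteristic zero this follows from the Lefschetz principle. Let $p>0$, and let $W$
be the ring of Witt vectors of $k$. Lift $(C,L)$ to a pair $(C_W,L_W)$ over $W$.

Apply Lemma~\ref{lem:lift} repeatedly, to the deformations of $(C',L')$ and the schemes
$X=M(C_W,L_W)\otimes W/p^n$, starting from $\sigma$. We obtain compatible lifts of
$(C',L')$ and of $\sigma$ over all the rings $W/p^n$. The canonical bundle of $C'$ is
ample, so Grothendieck's existence theorem \cite[III, \S5]{EGA} algebraizes them. This
gives a pair $(C'_W,L'_W)$ and an isomorphism
\[
\sigma_W\colon M(C_W,L_W)\longrightarrow M(C'_W,L'_W)
\]
that lifts $\sigma$.

The geometric generic fibre has characteristic zero. After composing with the duality if
necessary, we may assume that $\sigma_W$ is standard there. So it is given by a point of
$I$ over a finite extension of the fraction field of $W$. Since $I$ is finite, this point
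extends over the valuation ring $W'$ of the extension, whose residue field is $k$. Its
image under $\Psi$ agrees with $\sigma_W$ at the generic point. The scheme $\Isom$ is
separated, so they agree over $W'$. Reducing to $k$, we see that $\sigma$ is standard.
\end{proof}

\section{Proof of Theorem~\ref{thm:isom}}\label{sec:end}

The assertion is local on $S$ and stable under base change, so we may assume that $S$ is
Noetherian. A standard isomorphism can exist only if $d'\equiv d\pmod r$. Its composite
with the duality can exist only if $d'\equiv-d$. So if $d'\not\equiv\pm d$, then
Lemma~\ref{lem:field} shows that $\Isom_S(M,M')$ has no geometric points.

Let $d'\equiv d$. For $r\ge3$ we have $d\not\equiv-d$, since $d$ is prime to $r$. For $r=2$
the duality is itself standard, since $E^*\cong E\otimes L^{-1}$. In either case,
Lemmas~\ref{lem:inj} and~\ref{lem:field} show that $\Psi$ is bijective on geometric points.

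Now let $A$ be an Artinian local ring over $S$ with algebraically closed residue field $k$,
and let $\sigma\colon M_A\to M'_A$ be an isomorphism. Its reduction is $\Psi(\tau_k,N_k)$
for a unique pair. Lift $N_k$ to a line bundle $N_1$ on $C'_A$. Replace $L'$ by
$L'\otimes N_1^{-r}$, and compose $\sigma$ with tensoring by $N_1^{-1}$.

Then $\tau_k$ makes $(C_A,L_A)$ and $(C'_A,L'_A)$ into deformations of the same pair, and
$\sigma$ reduces to the identity. By Lemma~\ref{lem:inf}, $\sigma$ comes from exactly one
point of $I(A)$. Thus $\Psi$ is bijective on $A$-points, and it is an isomorphism by
Lemma~\ref{lem:criterion}.\qed

\end{document}
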